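\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{A short proof that excited random walk in three dimensions has positive speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Excited random walk moves on $\Z^d$ like simple random walk, except that its first step out of any given vertex is biased to the right. The model is due to Benjamini and Wilson \cite{BW}; see \cite{KZ} for a survey. Every new vertex contributes the same drift, so the walk has positive speed exactly when it finds new vertices at a positive rate.

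Deleting the biased coordinate leaves a lazy simple random walk in dimension $d-1$, and whenever this projection is at a new vertex, so is the excited walk. For $d\ge4$ that happens at a positive fraction of the times \cite{BW}. For $d=3$ it happens only about $n/\log n$ times out of $n$. The logarithm was removed by Kozma \cite{K03}, and this note gives a short proof of his theorem.

\begin{thm}\label{thm:speed}
For every $0<\epsilon\le\frac16$ there is a $c(\epsilon)>0$ such that the $\epsilon$-excited random walk $R$ on $\Z^3$ satisfies, almost surely,
\[
\liminf_{n\to\infty}\frac{R(n)_1}{n}\ge c(\epsilon).
\]
\end{thm}

The earlier proofs are of two kinds. Kozma uses an induction on scales, supported by an estimate on the holes in the trace of a planar walk \cite{K03} or, in two dimensions, by tan points \cite{K05}. B\'erard and Ram\'irez \cite{BR}, and then Menshikov, Popov, Ram\'irez and Vachkovskaia \cite{MPRV}, use regeneration times. They pass from a lower bound on the range to a displacement estimate, show that the walk may never backtrack, build a renewal structure and bound the tails of the renewal times. That route also gives a law of large numbers and a central limit theorem, which we do not address.

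We replace both the induction and the renewal structure by an observation that involves no probability. Let $R(0),R(1),\dotsc$ be any sequence in any set, and write $R[s,t)=\{R(s),\dotsc,R(t-1)\}$. Call a time $u$ \emph{new} if $R(u)\notin R[0,u)$, and let $N[s,t)$ be the number of new times in $[s,t)$.

\begin{defn*}
An interval $[s,t)$ of length $\ell=t-s\ge1$ is \textbf{good} if
\begin{enumerate}
\item[(i)] $\#R[s,t)\ge4\ell^{2/3}$, and
\item[(ii)] $N[s,u)\le\ell^{2/3}$ for every $u\in[s,t)$ with $R(u)=R(s)$.
\end{enumerate}
Otherwise it is \textbf{bad}.
\end{defn*}

\begin{thm}\label{thm:seq}
Let $1\le L\le t$, and suppose that $[s,t)$ is good for every $0\le s\le t-L$. Then $N[s,t)>2(t-s)^{2/3}$ for every such $s$. In particular, $[t-L,t)$ contains a new time.
\end{thm}

\subsection{About the proof}

For excited random walk, a long interval is very likely to be good, whatever happened before it. Condition (i) holds already for the planar projection. Condition (ii) holds because $\ell^{2/3}$ pushes to the right are too many to be undone by fluctuations of order $\sqrt\ell$. Hence, for a large constant $L$, theorem \ref{thm:seq} applies to half of all times $t$, and new times have positive density.

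The obstacle in this problem is that the many vertices promised by (i) may all be old ones, which give no push. The earlier proofs arrange for the old vertices to be out of the way. We instead follow them back to their first visits. Each of them was new at some point, and (ii) says that few new times can separate that point from the present. These two facts cannot both hold for the longest interval $[s,t)$ that is short of new times.

The probabilistic ingredients are not new. The projection comes from \cite{BW}. Subtracting the accumulated drift to get a martingale is standard, see \cite{Z,MPRV}, and all the proofs above play a large range against diffusive fluctuations. The closest earlier statement I know is \cite[Proposition 4.2]{MPRV}, where the walk is shown to advance under the assumption that a slab around it contains few old vertices. Theorem \ref{thm:seq} removes the need for such an assumption, and I have not seen it elsewhere.

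\subsection{Excited random walk --- notation}

Fix $0<\epsilon\le\frac16$. The walk starts at $R(0)=0\in\Z^3$, and $\F_t$ is the $\sigma$-field generated by $R(0),\dotsc,R(t)$. Given $\F_t$, the next step has the following law. If $t$ is not new, it is uniform on the six unit vectors. If $t$ is new, it equals $(\pm1,0,0)$ with probability $\frac16\pm\epsilon$, and each of the other four unit vectors with probability $\frac16$. We write $x_i$ for the $i$th coordinate of $x$.

The conditional mean of $R(t+1)_1-R(t)_1$ is $2\epsilon$ if $t$ is new and $0$ otherwise. Therefore
\begin{equation}\label{eq:M}
M(t):=R(t)_1-2\epsilon N[0,t)
\end{equation}
is a martingale, with $M(0)=0$ and increments bounded by $2$ in absolute value.

\subsection{Standard notation and facts}

All times are integers. The letters $c$ and $C$ stand for positive constants that depend only on $\epsilon$ and may change between occurrences. We quote two classical facts and nothing else.

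The first is Azuma's inequality \cite{A}. If $X$ is a martingale for a filtration $(\mathcal G_t)$, with increments bounded by $K$ in absolute value, then for $s<t$ and $a>0$,
\begin{equation}\label{eq:azuma}
\P\big(X(t)-X(s)\le-a\,\big|\,\mathcal G_s\big)\le\exp\Big(-\frac{a^2}{2K^2(t-s)}\Big).
\end{equation}
The second is that simple random walk on $\Z^2$ makes no return to its starting point in its first $\ell$ steps with probability at least $c/\log\ell$, for all $\ell\ge2$ \cite{DE}.

\section{Arbitrary sequences --- going back to the first visit}

\begin{proof}[Proof of theorem \ref{thm:seq}]
Call $s\in[0,t-L]$ \emph{slow} if $N[s,t)\le2(t-s)^{2/3}$. Suppose that slow times exist, and let $s$ be the earliest one. Let $s'$ be the first time at which the sequence belongs to the set $R[s,t)$, and pick $u\in[s,t)$ with $R(u)=R(s')$. Since $s'\le s$, the interval $[s',t)$ is good as well. Write $\ell=t-s$ and $m=t-s'$.

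Every element of $R[s,t)$ is visited for the first time during $[s',t)$. So (i), applied to $[s,t)$, gives
\begin{equation}\label{eq:lower}
N[s',t)\ge\#R[s,t)\ge4\ell^{2/3}.
\end{equation}
On the other hand, $N[s',u)\le m^{2/3}$ by (ii) applied to $[s',t)$, and $N[u,t)\le N[s,t)\le2\ell^{2/3}$ because $s$ is slow. Adding,
\begin{equation}\label{eq:upper}
N[s',t)\le m^{2/3}+2\ell^{2/3}.
\end{equation}
Comparing (\ref{eq:lower}) with (\ref{eq:upper}) gives $2\ell^{2/3}\le m^{2/3}$. This shows that $s'<s$. Substituted into (\ref{eq:upper}), it also shows that $N[s',t)\le2m^{2/3}$. Thus $s'$ is a slow time earlier than $s$, a contradiction.
\end{proof}

\section{Excited random walk in three dimensions}

From now on $R$ is the excited random walk.

\begin{lem}\label{lem:bad}
There is a constant $C_1$ such that for all $s\ge0$ and $\ell\ge1$,
\[
\P\big([s,s+\ell)\text{ is bad}\,\big|\,\F_s\big)\le p_\ell:=C_1\exp(-\ell^{1/4}).
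\]
\end{lem}

\begin{proof}
By increasing $C_1$ we may assume that $\ell$ is large. All probabilities below are conditional on $\F_s$.

We start with (i). Let $Z(u)=(R(u)_2,R(u)_3)$. Regardless of the past, $Z$ stays put with probability $\frac13$ and otherwise makes a simple random walk step in $\Z^2$. Hence it avoids its current position for the next $\ell$ steps with probability $q\ge c/\log\ell$: it must move at the first step, and later pauses only help. By the strong Markov property, for each $u\in[s,s+\ell)$ the probability that $Z$ is at $Z(u)$ at least $k$ times during $(u,s+\ell)$ is at most $(1-q)^k$.

If (i) fails, then $Z$ takes fewer than $4\ell^{2/3}$ values during $[s,s+\ell)$, so it takes one of them more than $\ell^{1/3}/4$ times. The event just described then occurs for some $u$, with $k=\lfloor\ell^{1/3}/4\rfloor$. So (i) fails with probability at most
\[
\ell(1-q)^k\le\ell\exp(-c\ell^{1/3}/\log\ell).
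\]

If (ii) fails, then $R(u)=R(s)$ and $N[s,u)>\ell^{2/3}$ for some $u\in(s,s+\ell)$. By (\ref{eq:M}),
\[
M(u)-M(s)=-2\epsilon N[s,u)<-2\epsilon\ell^{2/3}.
\]
By (\ref{eq:azuma}) and a sum over $u$, this has probability at most $\ell\exp(-\epsilon^2\ell^{1/3}/2)$. For large $\ell$ the two bounds add up to less than $\exp(-\ell^{1/4})$.
\end{proof}

Fix $L=L(\epsilon)\ge1$ so that $\sum_{\ell\ge L}p_\ell\le\frac14$. By lemma \ref{lem:bad}, each $t\ge L$ satisfies the hypothesis of theorem \ref{thm:seq} with probability at least $\frac34$. It remains to check that, with high probability, many $t$ do so at once.

\begin{lem}\label{lem:range}
For all $n\ge1$,
\[
\P\Big(N[0,n)<\frac{n}{4L}\Big)\le C\exp(-cn^{1/8}).
\]
\end{lem}

\begin{proof}
Let $r=\lfloor\sqrt n\rfloor$. We may assume that $n$ is large, and in particular that $r\ge\max(L,2)$. Let $\mathbf B_1$ be the event that some subinterval of $[0,n)$ of length greater than $r$ is bad. By lemma \ref{lem:bad},
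\[
\P(\mathbf B_1)\le n\sum_{\ell>r}p_\ell\le C\exp(-cn^{1/8}).
\]

For $t\in[r,n]$, let $Y_t$ be the indicator of the event that $[t-\ell,t)$ is bad for some $L\le\ell\le r$. Then $Y_t$ is $\F_t$-measurable, and $\E(Y_t\,|\,\F_{t-r})\le\frac14$ by lemma \ref{lem:bad} and the choice of $L$. Split $[r,n]$ into its $r$ residue classes modulo $r$. Along one class, the partial sums of $\E(Y_t\,|\,\F_{t-r})-Y_t$ form a martingale with increments bounded by $1$. If the class has $m$ elements and $Y_t=1$ for at least half of them, then this martingale ends at or below $-m/4$. By (\ref{eq:azuma}) that has probability at most $e^{-m/32}$, and $m\ge r-1$. So the event $\mathbf B_2$ that this happens in some class satisfies
\[
\P(\mathbf B_2)\le re^{-(r-1)/32}\le C\exp(-cn^{1/8}).
\]

Suppose that neither $\mathbf B_1$ nor $\mathbf B_2$ occurs. Then $Y_t=0$ for at least $(n-r)/2\ge n/4$ times $t\in[r,n]$. For each of them, all intervals $[s,t)$ with $0\le s\le t-L$ are good, so theorem \ref{thm:seq} gives a new time in $[t-L,t)$. A given new time lies in $[t-L,t)$ for at most $L$ values of $t$. Hence $N[0,n)\ge n/(4L)$.
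\end{proof}

\begin{cor*}
For all $n\ge1$,
\[
\P\Big(R(n)_1\le\frac{\epsilon n}{4L}\Big)\le C\exp(-cn^{1/8}).
\]
\end{cor*}

\begin{proof}
We have $R(n)_1=2\epsilon N[0,n)+M(n)$. So the event in question forces either $N[0,n)<n/(4L)$ or $M(n)\le-\epsilon n/(4L)$. Lemma \ref{lem:range} bounds the probability of the former, and (\ref{eq:azuma}) bounds that of the latter by $e^{-cn}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:speed}]
The bounds in the corollary are summable in $n$. The Borel--Cantelli lemma gives the theorem, with $c(\epsilon)=\epsilon/(4L)$.
\end{proof}

\begin{rem*}
The corollary also contains the quantitative result of \cite{K03}, where the error bound is $\exp(-c\sqrt{\log n})$. The dimension entered only in checking condition (i), through the projection on the second and third coordinates, so the same proof works on $\Z^d$ for every $d\ge3$.
\end{rem*}

\begin{thebibliography}{MPRV}

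\bibitem[A]{A} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem[BR]{BR} J. B\'erard and A. Ram\'irez, \emph{Central limit theorem for the excited random walk in dimension $d\ge2$}, Electron. Commun. Probab. \textbf{12} (2007), 303--314.

\bibitem[BW]{BW} I. Benjamini and D. B. Wilson, \emph{Excited random walk}, Electron. Commun. Probab. \textbf{8} (2003), 86--92.

\bibitem[DE]{DE} A. Dvoretzky and P. Erd\H{o}s, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951), 353--367.

\bibitem[K03]{K03} G. Kozma, \emph{Excited random walk in three dimensions has positive speed}, arXiv:math/0310305.

\bibitem[K05]{K05} G. Kozma, \emph{Excited random walk in two dimensions has linear speed}, arXiv:math/0512535.

\bibitem[KZ]{KZ} E. Kosygina and M. P. W. Zerner, \emph{Excited random walks: results, methods, open problems}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8} (2013), 105--157.

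\bibitem[MPRV]{MPRV} M. Menshikov, S. Popov, A. F. Ram\'irez and M. Vachkovskaia, \emph{On a general many-dimensional excited random walk}, Ann. Probab. \textbf{40} (2012), 2106--2130.

\bibitem[Z]{Z} M. P. W. Zerner, \emph{Multi-excited random walks on integers}, Probab. Theory Related Fields \textbf{133} (2005), 98--122.

\end{thebibliography}

\end{document}
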